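\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\bx}{\bar x}\newcommand{\by}{\bar y}\newcommand{\bz}{\bar z}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\K}{\mathbb K}
\newcommand{\sE}{\mathsf E}\newcommand{\sN}{\mathsf N}
\newcommand{\sW}{\mathsf W}\newcommand{\sS}{\mathsf S}
\newcommand{\la}{\lambda}\newcommand{\ga}{\gamma}\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Quadrant walks with large steps: the models with a finite orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact methods for counting quadrant walks with large steps start from a finite orbit. Models with this property have so far been found one family at a time, or by computer among steps of bounded size.

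We classify them for steps of arbitrary size and arbitrary non-negative weights, assuming that the steps do not lie in a half-plane and that the step polynomial does not come from a smaller one by a substitution in one variable. There are three infinite series and eight sporadic families, one of them governed by the Fano plane.

Together with the Hadamard models, this gives all finite orbit models, not contained in a half-plane, whose forward steps or whose backward steps are small. With no condition on the size of the steps, it implies that a finite orbit allows only seven excursion exponents.
\end{abstract}
\maketitle

\section{Introduction}

A family of weighted walks in the quadrant $\mathbb N^2$ is described by its step polynomial $S(x,y)$, in which the coefficient of $x^iy^j$ is the weight of the step $(i,j)$. When the steps are small, the generating function is D-finite exactly when a certain group is finite~\cite{BM,DER}. One also knows \emph{which} models have a finite group. Bousquet-M\'elou and Mishna listed the unweighted ones~\cite{BM}, and Kauers and Yatchak found weighted families~\cite{KY}. Elvey Price, Humbert and Raschel showed that there are no others~\cite{EHR} (see also~\cite{DR}).

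For arbitrary steps, Bostan, Bousquet-M\'elou and Melczer~\cite{BBM} replaced the group by the \emph{orbit}. This is the set of pairs of algebraic functions reached from $(x,y)$ by changing one coordinate at a time while keeping the value of $S$. Their orbit sum method needs a finite orbit. So does the method of invariants of~\cite{BBR}, which Bonnet and Hardouin extended to large steps~\cite{BH}.

The reach of both methods thus depends on one question: which models have a finite orbit? The known examples include the \emph{Hadamard} models $U(x)+V(x)T(y)$ (or the same with $x,y$ exchanged) and the tandem models of~\cite{BFR}. Thirteen others were found in~\cite{BBM} by examining $13\,110$ step sets in $\{-2,-1,0,1\}^2$. Bonnet and Hardouin placed some of these in a weighted family, and conjectured that a certain sequence of models with growing steps has finite orbits. To our knowledge, no classification was available without a bound on the steps. This paper provides one.

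\subsection{The classification}
We call \emph{model} a real Laurent polynomial $S$ whose non-constant terms have non-negative coefficients, and whose Newton polygon $\Delta$ contains the origin in its interior. Two models are \emph{equivalent} if they are related by exchanging or inverting variables, multiplying $x$, $y$ or $S$ by positive numbers, and adding a constant.

A model is \emph{primitive} if the exponents of $x$ have gcd $1$, and those of $y$ too. Every model reads $S(x^d,y^e)$ with $S$ primitive, and this substitution does not affect the finiteness of the orbit. A model is \emph{decomposable} if it lies in $\C[h(x),y,1/y]$ or in $\C[x,1/x,h(y)]$ for some Laurent polynomial $h$. Hadamard models are decomposable.

We write $\bx=1/x$ and $f[x,y]=(f(x)-f(y))/(x-y)$. We let $c$ be the value of $S_{xy}/\sqrt{S_{xx}S_{yy}}$ at the unique positive critical point of $S$. The \emph{excursion exponent} is $-1-\pi/\arccos(-c)$; see~\cite{DW,BBM}.

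\begin{Theorem}\label{main}
A primitive indecomposable model has a finite orbit if and only if it is equivalent to a model of Table~\ref{tab}.
\end{Theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|c|c|c}
 & $S(x,y)$ & graph & orbit size & $|c|$\\ \hline
A & $f[x,y]$ \ or \ $(1+x)(1+y)f[x,y]$ & crown & $a(a+1)$ & $1/2$\\
B & $(1+x)(\bx y^r+\by^s)$ & $K^*_{r+s,r+s}$ & $2(r+s)^2$ & $1/\sqrt2$\\
C & $(x+\bx+2\cos\varphi)(\bx y+x\by+2\cos\varphi)$ & $C_n[2]^*$ & $8n$ & $1/\sqrt2$\\ \hline
D1 & $(1+\bx)(y+\alpha+(1+x)\by)$ & hexagon & 6 & $1/2$\\
D2 & $y+x+x^2\by+\bx$ & $K_4^*$ & 12 & $1/2$\\
D3 & $(1+\bx^2)(y+x\by)+\alpha\bx$ & $K_4^*$ & 12 & $1/2$\\
D4 & $(1+\bx)(y+x+\alpha+(1+x)^2\by)$ & $K_4^*$ & 12 & $1/2$\\
D5 & $(1+\bx^3)(y+x+x^2\by)+\alpha\bx$ & $K_6^*$ & 30 & $1/2$\\
D6 & $2(1+\bx)y+2x+(1+x)^2\by$ & $K_{3,3}^*$ & 18 & $1/\sqrt2$\\
D7 & $(1+\bx)(1+\by)(1+x+y)$ & decagon & 10 & $\cos\frac{2\pi}5$\\
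D8 & $(1+\bx)(1+\beta\by)(x^2+\sqrt2\,xy+y^2+x+\beta y)$ & Fano & 21 & $1/2$
\end{tabular}
\medskip
\caption{Here $f$ is any real Laurent polynomial that yields a model, and $a$ is the width of $\Delta$. The integers $r,s\ge1$ are coprime, $\varphi\in\pi\Q\cap(0,\pi/2)$, $n$ is the order of $e^{2i\varphi}$, $\alpha\ge0$ and $\beta>0$. The graph is defined in Section~\ref{sec:graph}. A star means that each edge is subdivided once, and $C_n[2]$ is an $n$-cycle with doubled vertices. A \emph{crown} is $K_{a+1,a+1}$ minus a perfect matching. The last graph is the incidence graph of the Fano plane.}\label{tab}
\end{table}

Indecomposability can be dropped in the following two statements.

\begin{Corollary}\label{cor:small}
Assume that along each axis, the moves in at least one of the two directions have length at most $1$. This holds if all forward steps, or all backward steps, are small. Then the orbit is finite if and only if the model is Hadamard or equivalent to a model of Table~\ref{tab}.
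\end{Corollary}

\begin{Corollary}\label{cor:exp}
A model with $c\neq0$ has a finite orbit if and only if it reads $S(x^d,y^e)$ with $S$ equivalent to a model of Table~\ref{tab}. Hence the excursion exponent of any model with a finite orbit is one of
\[
-7/3,\quad -5/2,\quad -8/3,\quad -3,\quad -7/2,\quad -4,\quad -5.
\]
\end{Corollary}

Series A contains the Kreweras and tandem models, and the five symmetric models of~\cite[Table~1]{BBM}. The other eight models of that table are instances of B, D2 and D3. Series B begins with Gessel's model, and should be compared with the conjectural sequence of~\cite{BH}, where D3 is also studied. Families D1 and D7 appear in~\cite{KY}. We have not found C, D4, D5, D6 or D8 in the literature. Series C shows that, unlike for small steps, finite orbits can be arbitrarily large for a fixed set of steps.

We do not classify the decomposable models that are not Hadamard. When primitive, they all have $c=0$, and they make large moves in both directions of one axis.

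\subsection{A basic example}
Take the six steps of $S=(1+\bx^3)(y+x+x^2\by)$. With $x=zz'$ and $y=z^2$, one has $S=f[z,z']$ for $f=z^3-\bz^3$. Hence the two solutions $y$ of $S(x,y)=\la$ give the same value to
\[
J(y)=(f(z)-\la z)^2=(y^3-\la y^2-1)^2/y^3 .
\]
So $y$ takes six values in the orbit. Each value of $x$ joins two of them, and we obtain the complete graph $K_6$.

Now let $J$ tend to infinity. Three values of $y$ tend to $\infty$ and three to $0$. Among the fifteen values of $x$, three tend to $\infty$ and three to $0$; they correspond to the two slanted sides of $\Delta$. The other nine correspond to the horizontal sides. They tend to the cube roots of $-1$, where $S$ does not depend on $y$. We shall see that every finite orbit degenerates in this way.

\subsection{Outline of the paper}
Section~\ref{sec:graph} turns the orbit into an edge-transitive graph. In Section~\ref{sec:poles} we show that this graph can be read from the sides of $\Delta$. In Section~\ref{sec:limit} we let the value $\la$ of $S$ tend to infinity. This selects some sides and determines their coefficients. Section~\ref{sec:cases} assembles the sides and proves that the list is complete. Section~\ref{sec:finite} checks that the listed orbits are finite, and proves the corollaries.

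Newton polygons were used to locate poles of invariants in~\cite{BKP,Bu}. For small steps, the limit $\la\to\infty$ is used in~\cite{EHR}, through elliptic functions. No proof below relies on a computer search.

\medskip\noindent{\bf Notation.}
The exponents of $x$ in $S$ range from $-m$ to $M$, and those of $y$ from $-m'$ to $M'$. We put $a=m+M$ and $b=m'+M'$. Polygons have \emph{sides} and graphs have \emph{edges}. For a side $e$, we let $S_e$ be the sum of the terms of $S$ lying on $e$. The sign $\propto$ means equality up to a non-zero constant factor.

\section{The graph of the orbit}\label{sec:graph}

Let $\la=S(x,y)$ and $\K=\C(\la)$. Define a bipartite graph $\Gamma$ whose \emph{$x$-vertices} are the first coordinates of the orbit, whose \emph{$y$-vertices} are the second coordinates, and whose edges are the elements of the orbit. It is connected. The neighbours of an $x$-vertex $x'$ are the $b$ distinct roots of $S(x',\cdot)=\la$, and a $y$-vertex has $a$ neighbours.

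The two ends of an edge are algebraically independent. So any edge is sent to any other by a $\K$-automorphism of the algebraic closure of $\C(x,y)$, and such a map preserves the orbit. Thus $\Gamma$ is edge-transitive, under automorphisms that preserve its two parts.

By a theorem of Fried~\cite{Fr} (see~\cite[Thm.~4.3]{BH}), the orbit is finite if and only if $\K(x)\cap\K(y)\ne\K$. This field then has a generator $I=I(x)=J(y)$, called the \emph{invariant}. It is constant along $\Gamma$, and the symmetric functions of the $x$-vertices lie in $\K(I)$. Hence the $x$-vertices are all the roots of $I(\cdot)=I$, and likewise for $y$.

\emph{Until the end of Section~\ref{sec:cases}, the model is primitive and indecomposable, and its orbit is finite.} Two distinct vertices with the same neighbours are \emph{twins}.

\begin{Lemma}\label{twins}
The graph $\Gamma$ has no twins.
\end{Lemma}
\begin{proof}
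Write $S=\sum_jA_j(x)y^j$, and assume that $x,x'$ are twins. Then $S(x,\cdot)-\la=\kappa\,(S(x',\cdot)-\la)$ for some $\kappa$. The $A_j$ with $j\neq0$ are not all proportional, since $S$ is not Hadamard. So $x'$, and then $\kappa$, are algebraic over $\C(x)$. As $\la$ is not, the constant terms give $\kappa=1$.

Thus the $A_j$ generate a field $\C(h)$ with $\deg h\ge2$. The set $\{0,\infty\}$ of their poles is a union of fibres of $h$. If it consists of two fibres, we can take $h=x^d$, and $S$ is not primitive. Otherwise we can take for $h$ a Laurent polynomial, and $S$ is decomposable.
\end{proof}

The next lemma also holds with $x$ and $y$ exchanged.

\begin{Lemma}\label{comb}
$(i)$ Assume that some $b-1$ neighbours of an $x$-vertex have $\mu\ge1$ other common neighbours. Then $a-1\ge\mu(b-1)$. If moreover $a=b\ge3$, then $\Gamma$ is a crown.

$(ii)$ Let the neighbourhood of a vertex $y$ be split into non-empty sets $F$ and $K$, with $|F|\ge3$. Call \emph{trace} of another vertex the set of its neighbours in $F\cup K$. Assume that $F$ is the trace of exactly $\mu\ge1$ vertices, and is the only trace containing two points of $F$. Then $K$ is the trace of at most $\mu$ vertices.
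\end{Lemma}
\begin{proof}
$(i)$ By edge-transitivity, the assumption holds for any $b-1$ neighbours of any $x$-vertex $x$. By Lemma~\ref{twins}, different subsets yield disjoint sets of $\mu$ vertices. A neighbour of $x$ lies in $b-1$ of these subsets, whence the inequality.

If $a=b$, the vertices at distance $2$ from $x$ are therefore $x_1,\dots,x_b$, where $x_i$ misses only the $i$th neighbour of $x$. If $b\geq3$, the vertices $x,x_1,\dots,x_b$ are pairwise at distance $2$, so by transitivity there is no other $x$-vertex. Each $y$-vertex misses one of them, and no two miss the same.

$(ii)$ Assume that $K$ is a trace. Take an automorphism $g$ that fixes $y$ and sends a point of $K$ into $F$. One of the complementary traces $gF$, $gK$ contains two points of $F$, and so equals $F$. It can only be $gK$.
\end{proof}

\section{The poles of the invariant}\label{sec:poles}

We say that $x_0\in\C^*$ is \emph{flat} if $S(x_0,y)$ does not depend on $y$. A value of $x$ is \emph{special} if it is $0$, $\infty$ or flat. The same terms apply to $y$.

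\begin{Proposition}
The invariant can be chosen so that all poles of $I(x)$ and of $J(y)$ are special.
\end{Proposition}
\begin{proof}
Write $I=I_1/I_0$ and $J=J_1/J_0$ in lowest terms in $\K[x]$ and $\K[y]$, where $I_0$ and $J_0$ have coefficients in $\C[\la]$ and content $1$. Consider $\Theta=I_0/J_0=I_1/J_1\in\C(x,y)$, and an irreducible curve $Z\subset(\C^*)^2$.

If $S$ is not constant on $Z$, then $I_0$ and $I_1$ are regular along $Z$ and do not both vanish on it, by B\'ezout's identity. The same holds for $J_0$ and $J_1$, so $\Theta$ has order $0$ along $Z$. If $S$ is constant on $Z$ but neither $x$ nor $y$ is, then $I_0$ and $J_0$ do not vanish on $Z$, and the order is again $0$.

The remaining curves are the lines $x=x_0$ and $y=y_0$ with $x_0,y_0$ flat. Hence $\Theta=A(x)/B(y)$, where the zeros and poles of $A$ and $B$ are special. The two functions $I_j/A=J_j/B$ lie in $\K(I)$ and have only special poles. One of them is not in $\K$. Its poles contain the whole fibres of $I$ and $J$ above some value. This value lies in $\K\cup\{\infty\}$, and we send it to $\infty$ by a M\"obius map.
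\end{proof}

We fix such an invariant, and expand all vertices as Puiseux series in $1/I$ over $\overline\K$. Each vertex tends to a pole, which we call its \emph{class}. The poles $x=\infty$, $x=0$, $y=\infty$, $y=0$, when they occur, are the \emph{cardinal} classes $\sE,\sW,\sN,\sS$.

Let $u$ be the local coordinate at a class $v$, that is, $\bx$, $x$ or $x-x_0$ (and similarly for $y$). Write $I\sim C_vu^{-e_v}$ with $C_v\in\K$. The class has $e_v$ vertices, one for each leading term $\hat u=(C_v/I)^{1/e_v}$. Moreover $u$ is a power series in $\hat u$ over $\K$ which depends only on the class. For vertices $x,y$ in cardinal classes, we write $\xi,\eta$ for their leading terms.

A side of $\Delta$ \emph{faces} $\sN$ if its outer normal has positive ordinate, and similarly for $\sE,\sW,\sS$. The Newton--Puiseux algorithm obtains the neighbours of a cardinal vertex from the sides facing its class.

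\begin{Lemma}\label{slant}
Let a slanted side $e$ face two of $\sE,\sW,\sN,\sS$, one of which is a class. Then so is the other, and $e$ is the only side facing both. Two vertices of these classes are adjacent if and only if $S_e(\xi,\eta)=0$. As a polynomial in the primitive monomial along $e$, $S_e$ has simple roots, whose ratios are roots of unity.
\end{Lemma}
\begin{proof}
The roots of $S_e$, with multiplicity, give the leading terms of distinct neighbours. Within a class, the leading terms are distinct and differ by roots of unity. The two pole orders determine the slope of $e$.
\end{proof}

Let $P_\sN(x)$ and $P_\sS(x)$ be the coefficients of $y^{M'}$ and $y^{-m'}$ in $S$. If a horizontal side faces a class, the roots of this side are classes, and so are flat.

\begin{Lemma}\label{hor}
Assume that there are $L\ge1$ flat classes of $x$-vertices. Then $\sN$ and $\sS$ are classes. The flat classes are the non-zero roots of $P_\sN$, all of the same multiplicity $k$, and those of $P_\sS$, all of the same multiplicity $k'$. One has $\gcd(k,k')=1$ and $P_\sS^k\propto x^tP_\sN^{k'}$ for some integer $t$.

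A vertex of class $x_0$ has $M'$ neighbours in $\sN$ and $m'$ in $\sS$, given respectively by
\begin{equation}\label{flat}
\theta\,\hat u^k\eta^{M'}=\la-\la_0\qquad\text{and}\qquad\theta'\hat u^{k'}\eta^{-m'}=\la-\la_0 .
\end{equation}
Here $\la_0=S(x_0,\cdot)$, and $P_\sN\sim\theta u^k$, $P_\sS\sim\theta'u^{k'}$ at $x_0$. The $L$ numbers $x_0^t$ are distinct, and their ratios are roots of unity. A vertex of $\sN$ and a vertex of $\sS$ have at most one common flat neighbour.
\end{Lemma}
\begin{proof}
At a vertex of class $x_0$, all coefficients of $S(x,\cdot)-\la$ tend to $0$, except the constant one. So $M'$ roots tend to $\infty$ and $m'$ tend to $0$. The large roots have the same valuation. Hence the numbers $\zeta=\hat u^{k/M'}\eta$ are the roots of an equation $R(\zeta)=\la-\la_0$, with $R\in\zeta\,\C[\zeta]$ of degree $M'$. They are transcendental over $\C$ and their ratios are roots of unity. So their elementary symmetric functions of degrees $1,\dots,M'-1$, which lie in $\C$, vanish. The small roots are treated alike, and this gives~\eqref{flat}.

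It follows that $e_{x_0}=ke_\sN/M'=k'e_\sS/m'$, so $k/k'$ does not depend on $x_0$. A common divisor of $k$ and $k'$ would produce twins. Eliminating $\hat u$, we see that $\eta$ in $\sN$ and $\eta'$ in $\sS$ have a common neighbour of class $x_0$, then unique, if and only if
\[
\eta^{M'k'}\eta'^{\,m'k}=\kappa\,(\la-\la_0)^{k'-k}x_0^t,
\]
where $\kappa\in\C^*$ does not depend on $x_0$. The left-hand side varies only by roots of unity. So $(\la-\la_0)^{k'-k}$ does not depend on $x_0$, and the ratios of the $x_0^t$ are roots of unity. Two classes with the same $x_0^t$ would contain twins.
\end{proof}

Cardinal classes are thus joined by \emph{links}. The slanted sides give the links NE, NW, SE, SW. The two horizontal sides together form the link H, between $\sN$ and $\sS$. The vertical sides form the link V, between $\sE$ and $\sW$, with parameters $L_V,t_V$. Every side facing a class belongs to a link. Lemma~\ref{twins} gives the following rule.

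\smallskip\noindent{\bf Twin rule.} \emph{If the adjacency conditions of all links at a cardinal class involve the leading terms of this class only through their $\delta$th powers, then $\delta=1$.}

\smallskip
Note that H involves only $\eta^{M'}$ at $\sN$, and only $\eta^{m'}$ at $\sS$.

\section{Letting $\la$ tend to infinity}\label{sec:limit}

\subsection{Active links}
We embed $\overline\K$ in the field of Puiseux series in $1/\la$, and put $g_v=\deg_\la C_v$. Give weight $1$ to $\la$ and a rational weight $\ell$ to $I$. In class $v$, the term $1/\hat u$ then has weight
\[
w_v=\nu_v/e_v,\qquad\text{where }\nu_v=\ell-g_v .
\]
A link is \emph{balanced} if $\nu$ is the same at its two ends. By Lemma~\ref{slant}, a slanted link is balanced and all monomials of its side have the same weight. For NE, for instance, this gives the \emph{slope relation}: the width of the side times $w_\sE$ equals its height times $w_\sN$. By~\eqref{flat},
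\begin{equation}\label{wH}
kw_{x_0}=M'w_\sN-1,\qquad k'w_{x_0}=m'w_\sS-1 .
\end{equation}
Hence $g_\sN+e_\sN/M'=g_\sS+e_\sS/m'$, and H is balanced if and only if $k=k'=1$.

Choose the least $\ell$ for which the monomials of every slanted link have weight at least $1$, and $w_v\ge0$ for every flat class. A link is \emph{active} if equality holds for it. At least one link is active.

For a cardinal class $v$ we have $w_v>0$. Let $p_v$ be the point at distance $1/w_v$ from the origin in the direction $v$. The inequalities defining $\ell$ say that $p_v\in\Delta$. Moreover, $p_v$ lies on a side if and only if this side faces $v$ and belongs to an active link. We call $v$ an \emph{apex} if $p_v$ is a corner of $\Delta$; it then has two active links. We call $v$ a \emph{crossing} if $p_v$ is interior to a side; it then has one.

Let $U_v=u^{-1/w_v}$, multiplied, if $v$ is an apex, by the coefficient of $S$ at $p_v$. Put $\eps_v=\la/U_v$.

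\begin{Proposition}\label{limit}
One can replace each vertex by a Puiseux series in a variable $1/\tau$, whose leading term is that of the vertex up to a factor depending only on the class, so that the following holds.
\begin{enumerate}
\item[$(i)$] For each cardinal class $v$, there is $\Phi_v(\eps)=-\ga_v\eps+\cdots\in\C[[\eps]]$ such that
\[
\nu_v\big(\Phi_v(\eps_v)-\log\eps_v\big)=\log\tau+\mathrm{const}
\]
at each vertex of $v$. One has $\ga_v=0$ unless $p_v$ is a lattice point.
\item[$(ii)$] On the edges of a slanted link, $S_e(x,y)=\la$ if the link is active, and $S_e(x,y)=0$ otherwise.
\item[$(iii)$] On the edges joining a flat class to $\sN$, one has $P_\sN(x)y^{M'}=\la$ if {\rm H} is active, and $\theta u^ky^{M'}=\la$ otherwise. The same holds for $\sS,\sE,\sW$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Fix a class $v_0$. Define $\tau\in I+\K[[1/I]]$ by requiring that the product of the $u$ over this class be $\pm C_{v_0}/\tau$, and use $\tau$ instead of $I$. At each vertex write $u=\hat u\exp(\psi/e_v)$, with $\psi=\sum_{r>0}\psi_r\tau^{-r}$. The series $\psi$ sum to $0$ over $v_0$. We claim that $\deg_\la\psi_r\le\ell r$.

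Take the equation $S(x,y)=\la$ of an edge. For a slanted link, divide it by a monomial of the side. The other monomials of $S$ then have positive order in $1/\tau$ and negative weight. The term $\la$ has positive order and weight at most $0$, with equality if and only if the link is active.

For an edge from $x_0$ to $\sN$, expand $S-\la_0$ in monomials $u^iy^j$ and divide the equation by $\la-\la_0$. By the proof of Lemma~\ref{hor}, every monomial other than $u^ky^{M'}$ has $i>\max(0,jk/M')$, and thus positive order. By~\eqref{wH} its weight after division is at most $0$, with equality if and only if $j=M'$ and H is active.

In both cases the terms of order $0$ have a simple root. So the coefficient of $\tau^{-r}$ expresses $\psi_r(x)-\psi_r(y)$ through the $\psi_{r'}$ with $r'<r$. By induction, this difference has degree at most $\ell r$. Since $\Gamma$ is connected and the $\psi_r$ sum to $0$ over $v_0$, the claim follows.

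Now keep in each $u$ only the terms of maximal weight. This operation respects the edge equations, which gives $(ii)$ and $(iii)$. In a cardinal class, $\psi$ becomes a series in the monomials $\la^d\hat u^{d/w_v}$, with $d$ and $d/w_v$ positive integers. Inverting it gives $(i)$.
\end{proof}

The \emph{amplitude} $\sigma_v$ is the modulus of the coefficient of $(\la^\ell/\tau)^{1/\nu_v}$, the leading monomial of $\eps_v$, in $\ga_v\eps_v$. It vanishes if and only if $\ga_v$ does.

\begin{Lemma}\label{inactive}
$(i)$ If {\rm H} or {\rm V} is an inactive link, then $\sigma=0$ at both of its ends.

$(ii)$ On each edge of an inactive slanted link, $\ga_v\eps_v$ is the same at both ends. Hence so is $\sigma_v$. If the link is {\rm SE} and this amplitude is not zero, the side has width at most $1/w_\sE$ and height at most $1/w_\sS$.

$(iii)$ If the class $\sS$ has no active link and $\sigma_\sS\ne0$, then {\rm SE} and {\rm SW} are both present, with widths $1/w_\sE=M$ and $1/w_\sW=m$.

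Symmetric statements hold for the other links and classes.
\end{Lemma}
\begin{proof}
$(i)$ By Proposition~\ref{limit}, $\Phi_\sN(\eps_\sN)$ is unchanged when $y$ is multiplied by an $M'$th root of unity. But $\eps_\sN\propto\la y^{-1/w_\sN}$, with $0<1/w_\sN<M'$.

$(ii)$ The two $\eps_v$ are proportional, so the two $\Phi_v(\eps_v)$ are equal. The neighbours in $\sE$ of a vertex of $\sS$ thus have the same $\xi^{1/w_\sE}$, and their number is the width of the side.

$(iii)$ By $(i)$ there is no horizontal side. The widths of SE and SW therefore add up to $M+m$. They are at most $1/w_\sE\le M$ and $1/w_\sW\le m$.
\end{proof}

\subsection{The coefficients of an active link}
We call \emph{admissible} the following polynomials $q$, each with a number $\ga(q)>1/2$:
\begin{align*}
q_\rho&=1+2\rho Z+Z^2,&\ga(q)&=\frac1{2(1-\rho^2)},&&\rho=\cos\varphi,\ \ \varphi\in\pi\Q\cap(0,\pi/2),\\
q&=1+Z+\dots+Z^d,&\ga(q)&=\frac d{d+1},&&d\ge2 .
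\end{align*}
Since $2\cos2\varphi$ is an algebraic integer, the only rational value of $\ga(q_\rho)$ below $1$ is $2/3$, for $\rho=1/2$. In particular $\ga(q)$ determines $q$. Note also that $Z^{\deg q}$ takes distinct values at the roots of $q$.

\begin{Proposition}\label{active}
Every active link has an apex among its ends. If {\rm NE} is active and $\sN$ is an apex, one of the following holds, where $Z$ is a monomial with a positive coefficient.
\begin{enumerate}
\item[(S1)] $\sE$ is a crossing, the side carries only the monomials $y^{M'}$ and $x^M\by^j$, $\ga_\sN=M'/(M'+j)$ and $\sigma_\sE=0$.
\item[(S2)] $\sE$ is a crossing, $S_e=U_\sN q_\rho(Z)$ with $Z\propto x^{M/2}\by^{M'}$, $\ga_\sN=\ga(q_\rho)$ and $\sigma_\sE=\rho\sigma_\sN$.
\item[(S3)] $\sE$ is an apex, $S_e=U_\sN+U_\sE$ and $\ga_\sN+\ga_\sE=1$.
\item[(S4)] $\sE$ is an apex, $S_e=U_\sN q(Z)$ with $q$ admissible, and $\ga_\sN=\ga_\sE=\ga(q)$.
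\end{enumerate}
If {\rm H} is active then, up to reflections and a scaling of $x$, the class $\sN$ is an apex, $k=1$, $0\le t\le k'L$, and one of the following holds.
\begin{enumerate}
\item[(H0)] $P_\sN\propto P_\sS\propto1+\bx$ and $\ga_\sN=\ga_\sS$.
\item[(H1)] $P_\sN\propto1+\bx^L$, $t>0$, $\gcd(t,L)=1$ and $\ga_\sN=t/(k'L)$. Either $k'>1$, or $t<L$ and $\sigma_\sS=0$.
\item[(H2)] $P_\sN\propto q_\rho(\bx)$, $k'=t=1$, $\ga_\sN=\ga(q_\rho)$ and $\sigma_\sS=\rho\sigma_\sN$.
\item[(H3)] $P_\sN\propto1+\bx$, $k'=t=1$ and $\ga_\sN+\ga_\sS=1$.
\item[(H4)] $P_\sN\propto q(\bx)$ with $q$ admissible, $k'=1$, $t=L$ and $\ga_\sN=\ga_\sS=\ga(q)$.
\end{enumerate}
In cases {\rm(S3), (S4), (H3), (H4)}, the two amplitudes are proportional to the two numbers $|\ga_v|$.
\end{Proposition}

In the list for H, the top side spans the abscissas $[-L,0]$ and the bottom side spans $[t-k'L,t]$.

\begin{proof}
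\emph{The link {\rm H} with $t=0$.} Lemma~\ref{hor} gives $L=1$. So $P_\sN$ and $P_\sS$ are proportional to powers of one binomial $x^i(x-x_0)$, with $i\in\{0,-1\}$ since $p_\sN$ is on the top side. Then $\sN$ and $\sS$ are both joined by slanted links to $\sE$, or both to $\sW$. So H is balanced and $\eps_\sN=\eps_\sS$. This is (H0).

\emph{The other balanced links.} Let $v,v'$ be the ends. By Proposition~\ref{limit} we can write $\eps_v=s(z)$ and $\eps_{v'}\propto z^{-T}s(z)$, with $T\neq0$. Here $z$ is the primitive monomial along the side, and $s$ is $S_e/U_v$ or a multiple of $P_v$. The polynomial $s$ has $n$ simple non-zero roots. They have equal moduli, and we scale $z$ to put them on the unit circle. As formal series at each root,
\begin{equation}\label{link}
\Phi_v(\eps_v)-\Phi_{v'}(\eps_{v'})=T\log z+\mathrm{const}.
\end{equation}
Differentiating, we find at each root
\begin{equation}\label{first}
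\frac T{zs'(z)}=\ga'z^{-T}-\ga,
\end{equation}
where $\ga=\ga_v$ and $|\ga'|:|\ga|=\sigma_{v'}:\sigma_v$.

Assume that both ends are crossings, with $\sigma_v\ge\sigma_{v'}$. Then $\ga\ne0$, so $s$ is a Laurent polynomial, with exponents of both signs. By the residue theorem, the left-hand sides of~\eqref{first} sum to $0$. But they are non-zero points of the closed disc with centre $-\ga$ and radius $|\ga|$, so they lie in an open half-plane. This is absurd.

Hence we may take $v$ to be an apex. Then $s=1+\dots+z^n$ and $0<T\le n$. Being real with roots on the unit circle, $s$ is palindromic.

\emph{The case $T<n$.} If $\ga'=0$, then $s$ divides $\ga zs'+T$, so $\ga zs'+T=Ts$. This gives $s=1+z^n$ and $\ga=T/n$, which is (S1) or (H1).

Otherwise $T$ is an integer. Let $\pi_j=\pi_{-j}$ be the $j$th power sum of the roots. For $0<j<n$ the numbers $z^j/(zs')$ sum to $0$, so $\ga\pi_j=\ga'\pi_{j-T}$. Taking $j=T$ shows that $r=\ga'/\ga=\pi_T/n$ is real. Also $|r|<1$, because~\eqref{first} does not vanish. For $0<j<T$ we get $\pi_j=r\pi_{T-j}=r^2\pi_j$, so $\pi_j=0$. Thus for $j<n$, the sum $\pi_j$ is $nr^{j/T}$ if $T$ divides $j$, and $0$ otherwise. This means that
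\[
s\equiv(1-rz^T)^{n/T}\pmod{z^n}.
\]
The coefficients of $z^T$ and $z^{n-T}$ agree only if $n=2T$. So $s=q_\rho(z^T)$ with $\rho=-r$, and~\eqref{first} gives $\ga=\ga(q_\rho)$. This is (S2) or (H2).

\emph{The case $T=n$.} Now $\eps_{v'}=s/z^n$. If $s=1+z^n$, then~\eqref{first} gives (S3) or (H3). Assume the contrary. The substitution $z\mapsto1/z$ exchanges $\eps_v$ and $\eps_{v'}$. Adding~\eqref{link} to its transform gives $(\ga_v-\ga_{v'})(1+z^{-n})=0$ at each root, so $\ga_v=\ga_{v'}=\ga\neq0$. Subtracting shows that~\eqref{link} holds with both series replaced by their mean $\Phi$.

Write $\Phi'(\eps)=-\ga/(1-\beta\eps)+O(\eps^2)$. Differentiate~\eqref{link} and multiply by $z(1-\beta s)(z^n-\beta s)$. We find that $s^2$ divides
\[
\ga(1-z^n)zs'-nz^n+n(\beta-\ga+\beta z^n)s .
\]
This polynomial has degree at most $2n$, so it equals $n(\beta-\ga)s^2$. Modulo $z^n$ we obtain $zs'\equiv gs(s-1)$ for a constant $g$. Hence $g$ is an integer with $0<g<n$, and $s\equiv1/(1-\alpha z^g)$ with $\alpha>0$. As $s$ is palindromic, $n=dg$ for an integer $d$, and either $d=2$ or $\alpha=1$. So $s=q(z^g)$ with $q$ admissible, and~\eqref{first} gives $\ga=\ga(q)$. This is (S4) or (H4).

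\emph{The unbalanced link {\rm H}.} Say $k<k'$. We have $t\ne0$ and $k\nu_\sN=k'\nu_\sS$, so that
\[
k'\Phi_\sN(\eps_\sN)-k\Phi_\sS(\eps_\sS)=-t\log x+\mathrm{const},\qquad\eps_\sN\propto P_\sN,\quad\eps_\sS\propto P_\sS .
\]
Differentiating shows that $k=1$ and that $k'\ga_\sN\,x\,\eps_\sN'(x)=t$ at each root. As above, the residue theorem shows that $\sN$ is an apex, and then $P_\sN$ is a binomial with $\ga_\sN=t/(k'L)$. This is (H1).

The remaining conditions in (H1)--(H4) express that the $x_0^t$ are distinct.
\end{proof}

\section{The list is complete}\label{sec:cases}

The active links form a graph on the cardinal classes. Its degrees are at most $2$, and no link joins two classes of degree $1$. So it is a path or a cycle on three or four classes. Up to symmetry there are eight shapes, which we examine in turn.

We use Lemma~\ref{inactive} constantly to exclude inactive links: a slanted one needs equal $\nu$ and equal $\sigma$ at its ends, and H or V needs $\sigma=0$. We write $\omega x$ for the vertex of the same class as $x$ with leading term $\omega\xi$. Two more remarks will be useful.

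\smallskip\noindent(R1) Suppose that NE and NW are both of type (S2), both (S3) or both (S4), with the same polynomial. Then to each $x$ in $\sE$ corresponds a vertex $x'$ in $\sW$ with the same neighbours in $\sN$. Indeed, take a neighbour $y$ of $x$ in $\sN$, and a neighbour $x'$ of $y$ given by the same root of the polynomial. In types (S3) and (S4), $U_\sE(x)$ and $U_\sW(x')$ have the same leading term.

\smallskip\noindent(R2) In a cycle of length $4$, call the links (S3) and (H3) \emph{binomial}. Across them $\ga$ becomes $1-\ga$. Across the others it is unchanged and exceeds $1/2$. So the non-binomial links are none, all four, or two consecutive ones, and they share the same $q$.

\subsection{Three shapes that do not occur}

\noindent\emph{The path $\sW$--$\sN$--$\sE$.} There is no link H. Since $1/w_\sE<M$, Lemma~\ref{inactive}$(iii)$ gives $\sigma_\sS=0$ if $\sS$ is a class. So if NE is (S2), then SE and V are absent, and similarly for NW.

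If both links are (S1), they have the same $j$, and the twin rule fails at $\sN$ with $\delta=M'+j$. If both are (S2), then (R1) gives twins.

Let NE be (S2) and NW be (S1). Then $\ga_\sN=2/3$ and $M'=2j$, and the twin rule gives $j=1$. So $\Delta$ is a triangle, whose third side joins $(-m,-1)$ to $(M,-2)$. Vertices of $\sS$ have disjoint neighbourhoods inside $\sW$. Hence each shares at most $m$ neighbours with any other vertex. But for $y$ in $\sN$ and $\omega=e^{2i\pi/3}$, the vertices $y$ and $\omega y$ share $m+M/2$ neighbours. This contradicts transitivity.

\smallskip\noindent\emph{The cycle $\sE$--$\sN$--$\sW$--$\sS$.} By (R2) we may assume that NE and NW have the same polynomial, and that SE and SW do too. The vertices $x,x'$ of (R1) are then twins.

\smallskip\noindent\emph{The cycle $\sE$--$\sN$--$\sW$.} The link V is of type (H0). So $\ga_\sE=\ga_\sW$, and the neighbours of a flat vertex are the vertices of $\sE$ and $\sW$ at which $U$ has a given leading term. If NE and NW are (S3), the same holds for a vertex of $\sN$, and we have twins.

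Otherwise both are (S4), with the same $q$. If $\sS$ is a class, then $\sigma_\sS\ne0$. By Lemma~\ref{inactive}$(ii)$ and $(iii)$, the neighbours of its vertices are again given by the leading term of $U$. So the vertices $x,x'$ of (R1) are twins.

\subsection{The path $\sS$--$\sE$--$\sN$--$\sW$}
The links H and V are absent.

\smallskip\noindent\emph{{\rm SE} and {\rm NW} are both {\rm(S1)}.} Let them end at $(-i,-m')$ and $(-m,-j)$, so that $\ga_\sE=M/(M+i)$ and $\ga_\sN=M'/(M'+j)$. If NE is (S4), then $q=1+\dots+Z^d$, $M=di$ and $M'=dj$. The twin rule gives $i=j=1$.

If NE is (S3), then $MM'=ij$. The twin rule gives $\gcd(M,i)=\gcd(M',j)=1$, so $i=M'$ and $j=M$. Suppose that $M>M'$.
\begin{itemize}
\item Let $M'\ge2$. Split the neighbours of a vertex of $\sN$ into $F\subset\sE$ and $K\subset\sW$, so that $|F|=M\geq3$. Then $F$ is the trace of $M'-1$ vertices, and $K$ of at least $M+M'-1$. A vertex of $\sS$ has at most one neighbour in $F$. This contradicts Lemma~\ref{comb}$(ii)$.
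\item Let $M'=1$. Since $m'\ge j\ge2$, the twin rule at $\sS$ forces SW to be present, so $m\ge2$. Its slope relation reads $1-1/m=1/M-1/m'$, which is impossible.
\end{itemize}
By symmetry, $M=M'=1$.

So in all cases $i=j=1$, and after scaling NE is $x^d+x^{d-1}y+\dots+y^d$ with $d\ge1$. For $x$ in $\sE$ and $\omega^{d+1}=1\ne\omega$, the vertices $x$ and $\omega x$ share $b-1$ neighbours. The symmetric fact holds in $\sN$, so Lemma~\ref{comb}$(i)$ gives $a=b$. If $a=2$, the model is equivalent to $x+y+\bx\by$, which is in series A.

Otherwise $\Gamma$ is a crown. The bijection that sends an $x$-vertex to its non-neighbour commutes with Galois conjugation. It is therefore a M\"obius map $\mu$ over $\K$, with $I=J\circ\mu$. On $\sE$ it preserves leading terms. As it maps poles to poles, it also fixes $0$, and so is the identity. Thus $I=J$.

Now $e_\sE\ge d+1$ and $e_\sW\geq m$, while $e_\sE+e_\sW=a+1$, so both are equalities. Comparing degrees, we find that $(x-y)(S(x,y)-\la)$ is a multiple of $I(x)-I(y)$ by an element of $\K$, with $x,y,\la$ now independent. Specializing $\la$ shows that $S=f[x,y]$.

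\smallskip\noindent\emph{{\rm NW} is {\rm(S2)} and {\rm SE} is {\rm(S1)}.} Here $\sigma_\sW\ne0=\sigma_\sS$, so SW is absent. Thus $\ga_\sE=M/(M+m)$, with $m$ even. If NE is (S4), then $\ga_\sE=2/3$ and $M=2m$, against the twin rule at $\sE$. If it is (S3), then $\ga_\sN=2/3$ and $m=2M$. The twin rule gives $M=M'=1$. We obtain $x+y+\bx+\bx^2\by$, which is equivalent to D2.

\smallskip\noindent\emph{Both are {\rm(S2)}.} Then NE is (S4), with the same $\rho$. The twin rule gives $M=M'=2$, and we scale NE to $x^2+2\rho xy+y^2$. If SW is absent, then $m=m'=2$. If it is present, Lemma~\ref{inactive}$(ii)$ gives $m=m'=4$. In both cases the coefficient of $y$ in $S$ is $2\rho x+\mathrm{const}$. So for the original vertices,
\begin{equation}\label{trace}
\sum_{y\sim x}y=-2\rho x+\mathrm{const},\qquad\sum_{x\sim y}x=-2\rho y+\mathrm{const}.
\end{equation}

If $m=4$, the four pole orders are equal, and the neighbours of a vertex of $\sW$ come in pairs with opposite leading terms. Their sum has no term of the order of $\xi$, which contradicts~\eqref{trace}.

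If $m=2$, scale the coefficient of $\bx^2\by^2$ to $1$. The neighbours of $\eta$ in $\sN$ are then $\zeta\eta$ in $\sE$ and $\zeta\eta^{-2}$ in $\sW$, where $q_\rho(\zeta)=0$. Let $\kappa$ be the coefficient of $\eta^{-2}$ in the series of $\sN$, and $\kappa'$ that of $\xi^{-2}$ in the series of $\sE$. At a vertex of $\sW$, \eqref{trace} gives $-4\rho\kappa=-2\rho$. So $\kappa=1/2$, and likewise $\kappa'=1/2$. At a vertex of $\sN$ it gives $(4\rho^2-2)\kappa'-2\rho=-2\rho\kappa$. Hence $\rho\in\{1,-1/2\}$, which is excluded.

\subsection{The path $\sS$--$\sN$--$\sE$}
The link H is (H1) with $t<k'L$, or (H2), and $\sigma_\sN\ne0$. If $\sW$ is a class, then $\sigma_\sW=0$. Indeed, NW and SW would otherwise both be present, and H would be balanced with $\sigma_\sS=\sigma_\sN$. So NW is absent and $m=L$. If H is balanced, the bottom side does not reach the abscissa $-m$. Then SW is present and $\sigma_\sS=0$. Thus H is always (H1).

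\smallskip\noindent\emph{{\rm NE} is {\rm(S2)}.} Then SE and V are absent, so $M=t$ and $m'=M'$. The twin rule gives $M=2$ and $M'=1$. As $\ga_\sN=2/3$, we have $k'L=3$. If $k'=3$ we obtain D4. If $L=3$ we obtain
\[
S=(1+\bx^3)(y+x^2\by)+x+\alpha\bx+\beta\bx^2 .
\]
View the $x$-vertices as the edges of a simple $5$-regular graph on the $y$-vertices. In $\sN$, the three vertices $\omega y$ with $\omega^3=1$ are joined to each other and to the same three vertices of $\sS$. By edge-transitivity, the graph is $K_6$. So the three vertices of $\sS$ are joined through $\sW$. The ratio of the roots of $1+\beta Z+Z^2$ is then a primitive cube root of unity. Hence $\beta=1$, and we have D5.

\smallskip\noindent\emph{{\rm NE} is {\rm(S1)} and $k'>1$.} Then SE is absent, so $M=t$, and the twin rule at $\sE$ gives $t=1$. From $t-k'L\ge-L$ we get $k'=2$ and $L=1$, so SW is absent. The twin rule at $\sS$ gives $m'=1$, hence $j=1$. Since $\ga_\sN=1/2$, we have $M'=1$. This is D1.

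\smallskip\noindent\emph{{\rm NE} is {\rm(S1)} and $k'=1$.} The twin rule gives $\gcd(M',j)=1$, so $M'=t$ and $j=L-t$.

Suppose that $t\ge2$. Split the neighbours of a vertex of $\sN$ into the set $F$ of its $L\ge3$ flat neighbours and $K\subset\sE$. Then $F$ is the trace of $t-1$ vertices, and $K$ of at least $L-1$. By Lemma~\ref{hor}, a vertex of $\sS$ has at most one neighbour in $F$. This contradicts Lemma~\ref{comb}$(ii)$.

So $t=M'=1$. If SE were present, we would have $M\ge2$, and its slope relation would give $(M-1)L/M<1$, which is false. Hence $M=1$ and $a=L+1$. The $L$ flat neighbours of a vertex of $\sS$ share $m'=b-1$ neighbours. Lemma~\ref{comb}$(i)$ gives $L\ge(L-1)m'\ge(L-1)^2$, so $L=2$ and $m'\le2$.

If $m'=2$, then $\Gamma$ is a crown with four $x$-vertices. But a vertex of $\sE$ has two neighbours in $\sN$, and each has two flat neighbours of its own, which makes five. So $m'=1$, and we have D3.

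\subsection{The path $\sW$--$\sS$--$\sN$--$\sE$}
Here $t=k'L$.

\smallskip\noindent\emph{{\rm H} is {\rm(H1)}.} Then $L=1$, $k'>1$ and $\ga_\sN=1$. So NE is (S2) with $\rho=1/\sqrt2$. The links NW, SE and V are absent, so $m=1$, $M=k'$ and $m'=M'$. The twin rule gives $M=2$ and $M'=1$. We obtain $(1+\bx)y+\sqrt2\,x+(1+x)^2\by$, which is equivalent to D6.

\smallskip\noindent\emph{{\rm H} is {\rm(H4)}.} Then $\sigma_\sN=\sigma_\sS$ exceeds $\sigma_\sE$ and $\sigma_\sW$. So NW and SE are absent, and $M=m=L\ge2$. By the twin rule at $\sE$ and $\sW$, both slanted links are (S2) and $L=2$. Hence V is absent and $m'=M'$, and the twin rule gives $M'=1$. We obtain $q_\rho(\bx)(y+x^2\by)+2\rho(x+\bx)$, which is series C.

\smallskip\noindent\emph{{\rm H} is {\rm(H3)}.} Since $\ga_\sN+\ga_\sS=1$, one slanted link is (S1), say SW. Then $\ga_\sS\ge m'/b$. If NE were (S2), we would have $M'\le m'$ and $\ga_\sN+\ga_\sS>1$. So NE is (S1) and $\ga_\sN\ge M'/b$. Both inequalities are equalities, so V is absent. The amplitudes exclude NW and SE. Thus $\Delta$ is the parallelogram with corners $(0,M')$, $(-1,M')$, $(0,-m')$, $(1,-m')$. As $x=-1$ is flat, $S$ has no other non-constant term. This is series B.

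\subsection{The path $\sW$--$\sE$--$\sN$--$\sS$}
Each of H and V is (H1) or (H2), and $\sigma_\sN,\sigma_\sE\neq0$.

Suppose that NW is present. Then V is balanced and $\sigma_\sW=\sigma_\sN\ne0$. So V is (H2) and $\ga_\sN=\rho\ga_\sE$. This forces NE to be (S3), with $\rho=1/2$ and $\ga_\sN=1/3$. Hence H is (H1), and the symmetric argument shows that SE is absent. Then $m'=2$, and the twin rule gives $t=M=1$. The left side ends at height $-1$, so SW is present. Thus H is balanced and $L=3$. The slope relation of NW gives $m=3M'$. The two flat neighbours of a vertex of $\sW$ share $m=a-1$ neighbours, so $b\ge a$ by Lemma~\ref{comb}$(i)$. This reads $M'+2\ge3M'+1$, which is absurd.

So NW and SE are absent, and $m=L$, $m'=L_V$, $t=M$, $t_V=M'$. The twin rule gives $M=M'=d$, where $d=1$ if NE is (S3) and $d=\deg q$ if it is (S4).

\smallskip\noindent\emph{The case $d=1$.} Suppose that H and V are balanced, so that $L,L_V\ge2$. The flat neighbours of a vertex of $\sS$ share $b-1$ neighbours, and symmetrically for $\sW$. So $\Gamma$ is a crown with $L+2$ vertices of each kind. But there are $L$ flat classes of $x$-vertices, at least $L$ vertices in $\sW$, and one in $\sE$. This is too many.

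So one link, say H, is unbalanced. From $1-k'L\ge-L$ we get $k'=2$ and $L=1$. The left side then runs from height $1$ to height $-L_V$, and its length is a multiple of $L_V$. Hence $L_V=1$. Two flat lines meet, so $S$ takes the same value on both. Up to equivalence, $S=(1+\alpha\bx)(1+\beta\by)(x+y+\delta)$. The double roots of the bottom and left sides give $\alpha=\delta=\beta$. This is D7.

\smallskip\noindent\emph{The case $d\ge2$.} Scale NE to $y^dq(x/y)$, and let $q_1=q'(0)>0$. The coefficient of $y^{d-1}$ in $S$ has exponents in $[-L,1]$ and vanishes at the flat classes. So it equals $P_\sN(x)(q_1x+\alpha)$ for some $\alpha$. Therefore
\[
\sum_{y\sim x}y=-q_1x-\alpha,\qquad\text{and similarly}\qquad\sum_{x\sim y}x=-q_1y-\alpha' .
\]
Let $\kappa$ and $\kappa'$ be the constant terms of the series of $\sN$ and $\sE$. We compare constant terms in these identities.

At a flat $x$-vertex, $d\kappa=-q_1x_0-\alpha$. So $L=1$, and likewise $L_V=1$. The bottom side then spans $[-1,d]$. Hence $k'=d+1$, $\ga_\sN=d/(d+1)$ and $q_1=1$. At a vertex of $\sE$, $d\kappa+y_0=-\kappa'-\alpha$, so $\kappa'=x_0-y_0$. At a vertex of $\sS$, $(d+1)x_0=-\alpha'$. At a flat $y$-vertex, $d\kappa'=-y_0-\alpha'$. Together these give $x_0=(1-d)y_0$. This is impossible, since $x_0$ and $y_0$ are both negative.

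\subsection{The cycle $\sW$--$\sE$--$\sN$--$\sS$}
Here $\nu_\sN=\nu_\sE$ and $\nu_\sS=\nu_\sW$.

\smallskip\noindent\emph{The unbalanced case.} Say $\nu_\sN>\nu_\sS$. Then H and V are (H1), with $L=L_V=1$ and $\ga_\sN=\ga_\sE=1$. So NE is (S4) with $q=1+\sqrt2Z+Z^2$. The links NW and SE are absent, so $m=m'=1$, and the twin rule gives $M=M'=2$. Up to equivalence,
\[
S=(1+\bx)(1+\beta\by)(x^2+\sqrt2\,xy+y^2+\delta x+\delta'y).
\]
The bottom and left sides have double roots, so $\delta=1$ and $\delta'=\beta$. This is D8.

\smallskip
From now on all links are balanced, and we use (R2).

\smallskip\noindent\emph{Two non-binomial links.} By symmetry they are NE and H. Then $\ga_\sW=1-\ga_\sN$ with $\ga_\sN>1/2$, so $\sigma_\sW\ne\sigma_\sN$ and NW is absent. Thus $m=L\ge2$, against the twin rule at $\sW$.

\smallskip
In the two remaining cases $L=L_V=d$, where $d=\deg q$ or $d=1$. The sides NW and SE, possibly reduced to points, join $(-d,M')$ to $(-m,d)$ and $(M,-d)$ to $(d,-m')$. Their slope relations give $m=M'$ and $m'=M$. So $a=b=M+M'$.

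\smallskip\noindent\emph{Four non-binomial links.} Write $M=dg$ and $M'=dg'$, with $g\ge g'$ by symmetry. Let $x$ be in $\sE$.

Assume that $g=1$. Then $x$ shares its $d$ flat neighbours with $\omega x$ for $\omega^d=1$. But a vertex having a common neighbour with $x$ in $\sN$ shares fewer than $d$ neighbours with it. Indeed, $Z^d$ separates the roots of $q$. So such a vertex shares exactly one neighbour if it is flat. If it lies in $\sE$, it shares at most $d-1$ neighbours in $\sN$ and no flat one. This contradicts edge-transitivity.

Assume that $g\ge2$, and let $\omega^g=1\ne\omega$. Then $x$ and $\omega x$ share their $d$ flat neighbours and their $M'$ neighbours in $\sN$. By Lemma~\ref{inactive}$(ii)$, their $M-d$ neighbours in $\sS$ lie in one set of size $M$. So they share at least $b-d$ neighbours, of each of the three kinds. Now take a flat $x$-vertex, and another vertex having a common neighbour with it in $\sN$. They share $M'$ neighbours if the latter is flat, at most $g'+M-d$ if it is in $\sE$, and at most $g+M'-d$ if it is in $\sW$. All three numbers are less than $b-d$. This again contradicts edge-transitivity.

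\smallskip\noindent\emph{Four binomial links.} If $a=2$, the model is equivalent to $(1+\bx)(1+\by)(x+\kappa y)$. Replacing $y$ by $\by$ gives $(1+x)(1+y)f[x,y]$ with $f(z)=z-\kappa\bz$.

Let $a\ge3$. If $M=1$, a vertex of $\sS$ shares $m=a-1$ neighbours with a flat vertex. The case $M'=1$ is symmetric. If $M,M'\ge2$, we may assume that $\ga_\sN\ne0$, since $\ga_\sN+\ga_\sE=1$. Take $y$ in $\sN$ and $\omega^{M'}=1\neq\omega$. Then $y$ and $\omega y$ share their flat neighbour and their $M$ neighbours in $\sE$. By Lemma~\ref{inactive}$(ii)$ they also share at least $m-2$ neighbours in $\sW$, hence $a-1$ in all. In each case $\Gamma$ is a crown, by Lemma~\ref{comb}$(i)$.

Counting vertices, the classes $\sE,\sW,x_0$ have sizes $M,m,1$, and $\sN,\sS,y_0$ have sizes $M',m',1$. So the non-neighbour of the flat $x$-vertex is flat, and that of a vertex of $\sE$ lies in $\sS$. The M\"obius map $\mu$ with $I=J\circ\mu$ is therefore $x\mapsto x_0y_0\bx$, where $x_0,y_0<0$.

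Passing to an equivalent model, we have $I=J$, with poles of orders $M,m,1$ at $\infty,0,-1$. Comparing degrees, $S-\la$ is a multiple of $(1+x)(1+y)I[x,y]$ by an element of $\K$. The pole at $-1$ only contributes a constant. Specializing $\la$ gives the second form of series A.

\smallskip
This proves the ``only if'' part of Theorem~\ref{main}.

\section{The listed orbits are finite}\label{sec:finite}

It suffices to bound the number of vertices of one kind. We compute $|c|$ along the way. The graphs of Table~\ref{tab} are then read from Lemmas~\ref{slant} and~\ref{hor}.

\subsection{Series A and families D1 to D5}
Each of these models has the form $S=f[z,z']/g[z,z']$. For series A, take $(z,z')=(x,y)$, with $g=z$ or $g=-1/(1+z)$. For the others, take the following.
\[
\begin{array}{c|ccccc}
&\text{D1}&\text{D2}&\text{D3}&\text{D4}&\text{D5}\\ \hline
x&zz'-1&zz'&zz'&zz'-1&zz'\\
y&z&z^2&z&z^2&z^2\\
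f&z^2+\alpha z&z^3-\bz&z^2-\bz^2-\alpha\bz&z^3+(\alpha-1)z&z^3-\bz^3-\alpha\bz\\
g&z+\bz&z&z&z+\bz&z
\end{array}
\]
The function $F=f-\la g$ satisfies $F(z)=F(z')$. This settles series A. In the other cases, $z$ and $z'$ give the two neighbours of $x$. So $F$, or $F^2$ when $y=z^2$, is a rational function of $y$ that is constant on the $y$-vertices.

By symmetry, the positive critical point has $z=z'$. The Hessian form of $S$ there is proportional to that of a divided difference, hence to $dz^2+dz\,dz'+dz'^2$. This gives $|c|=1/2$.

\subsection{Series B and C}
For B, let $n=r+s$. The second neighbour of $y$ is $x'=\bx y^n$, and $S^n=T(x)T(x')$ with $T(x)=(1+x)^n\bx^s$. So $T+\la^n/T$ is constant on the $x$-vertices.

For C, the second neighbour of $x$ is $y'=x^2\by$. Put $w=\bx y$, $Y=y+\by$ and $Y'=y'+1/y'$. Then
\[
Y+Y'=(x+\bx)(w+\bar w),\qquad(Y+2)(Y'+2)=(x+\bx+w+\bar w)^2 .
\]
With $\rho=\cos\varphi$, the equation $S=\la$ thus implies
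\[
(Y+Y'+4\rho^2-\la)^2=4\rho^2(Y+2)(Y'+2).
\]
For fixed $Y'$, the two roots $Y$ add up to $2Y'\cos2\varphi+\kappa$, with $\kappa\in\K$. So all pairs $(Y,Y')$ met along $\Gamma$ are obtained from one of them by the exchange of coordinates and the map $(Y,Y')\mapsto(Y',2Y'\cos2\varphi-Y+\kappa)$. This affine map has eigenvalues $e^{\pm2i\varphi}\neq\pm1$. The two maps therefore generate a finite dihedral group.

In both series, $S$ is a product of two copies of one function, in the variables $(x,x')$ or $(x,w)$, and $y$ is a power of their product. This gives $|c|=1/\sqrt2$.

\subsection{Families D6, D7 and D8}
For D6, the two neighbours of $x$ satisfy $yy'=x(1+x)/2$ and $y+y'=x(\la-2x)/(2+2x)$. Substituting these values gives
\[
T(y)+T(y')=-\frac{\la(\la+2)}4,\qquad\text{where}\quad T(y)=y^2-(\la+3)y-\frac{\la+2}{4y}.
\]
So $T$ takes two values on the $y$-vertices. The critical point is $((\sqrt3-1)/2,1/2)$, and $c^2=1/2$.

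For D7, the second neighbour of $y$ is $(1+y)/x$. This is Lyness' recurrence, of period $5$. The critical point is $x=y=(1+\sqrt5)/2$, and $c=-\cos(2\pi/5)$.

For D8, call \emph{separated} a function of the form $A(x)+B(y)$. Put $X=1+x$, $Y=\beta+y$ and $Q=xX+yY+\sqrt2\,xy$, so that $S=XYQ/(xy)$. With $u=X-\beta/\sqrt2$ and $v=Y-1/\sqrt2$, we have $Q=u^2+\sqrt2\,uv+v^2-r$ for a constant $r$. Define
\begin{gather*}
Q^*=u^2-\sqrt2\,uv+v^2-r=X(X+1-\sqrt2\beta)+Y(Y+\beta-\sqrt2)-\sqrt2\,XY,\\
R_0=\frac{xy\,Q^*}{XY},\qquad R_1=\frac1{X^2}+\frac{\beta^2}{Y^2}-1 .
\end{gather*}
Both $R_1$ and $SR_0=(u^2-r)^2+(v^2-r)^2-r^2$ are separated. Partial fractions show that $R_0$ and $SR_1$ each differ by a separated function from
\[
-\frac{Y(Y-\sqrt2)}X-\frac{\beta X(X-\sqrt2\beta)}Y-\sqrt2\,xy .
\]
Hence, for an indeterminate $\la$, the product $(S-\la)(R_0+\la R_1)$ has the form $I(x)-J(y)$. Its coefficient of $\la^2$ shows that $I$ depends on $x$. So the orbit is finite.

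For $\beta=1$ the critical point is $x=y=\sqrt2-1$, and $c=-1/2$. A finite orbit forces $\arccos c\in\pi\Q$ \cite[Sec.~3.3]{BBM}, so by continuity $c=-1/2$ for all $\beta$. Theorem~\ref{main} is proved.

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:small}]
The model is primitive. If it is a polynomial in $h(y)$, then $h$ has poles at $0$ and $\infty$, and the degree in $h$ divides both $m'$ and $M'$. So this degree is $1$, and the model is Hadamard. The same holds for $x$. Finally, a Hadamard model has the invariant $(\la-U(x))/V(x)=T(y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Neither equivalence nor the substitution $(x^d,y^e)$ changes $|c|$. So it suffices to show that a primitive decomposable model has $c=0$. Let $S\in\C[h(x),y,\by]$. By L\"uroth's theorem, applied to the real field generated by the coefficients $A_j(x)$, we may take $h$ real. Let $(x_*,y_*)$ be the positive critical point, where $S$ is minimal on the positive quadrant.

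Since some exponent of $x$ is odd, $S(-x_*,y_*)<S(x_*,y_*)$. So $h$ does not take the value $h(-x_*)$ on $(0,\infty)$. As $h$ is infinite at both ends of this interval, it has a critical point $x_1>0$. Then $S_x(x_1,y)=0$ for all $y$. Strict convexity in $\log x$ gives $x_1=x_*$, and so $S_{xy}(x_*,y_*)=0$.
\end{proof}

\section{Final questions and comments}

\begin{itemize}
\item {\bf Decomposable models.} Not all decomposable models with a finite orbit are Hadamard. For $h(x)=x+\bx$ and $\varphi$ as in Table~\ref{tab}, the argument used for series C applies to $h(x)^2+2\cos\varphi\,h(x)h(y)+h(y)^2$. Listing them all requires an analogue of Theorem~\ref{main} for polynomials in $\C[x,\bx,y]$ and $\C[x,y]$, which we have not carried out.
\item {\bf Generating functions.} We have made no claim on their nature. Families D4, D6 and D8 have small backward steps, so the decoupling test of~\cite{BH} applies to them. Series C and family D5 make large moves in both directions of one axis. They are unweighted for $\varphi=\pi/3$ and for $\alpha\in\{0,1\}$ respectively.
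\item {\bf The Fano plane.} Correspondences of bidegree $(3,3)$ that realize its incidence relation were studied by Mestre~\cite{Me}. Does the symmetry of D8 have a combinatorial meaning for the walks?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BBR} O.~Bernardi, M.~Bousquet-M\'elou and K.~Raschel. Counting quadrant walks via Tutte's invariant method. \emph{Comb. Theory} 1 (2021), no.~3.
\bibitem{BH} P.~Bonnet and C.~Hardouin. Galoisian structure of large steps walks in the quadrant. arXiv:2405.03508. Short version: \emph{S\'em. Lothar. Combin.} 91B (2024), art.~65.
\bibitem{BBM} A.~Bostan, M.~Bousquet-M\'elou and S.~Melczer. Counting walks with large steps in an orthant. \emph{J. Eur. Math. Soc.} 23 (2021), 2221--2297.
\bibitem{BFR} M.~Bousquet-M\'elou, \'E.~Fusy and K.~Raschel. Plane bipolar orientations and quadrant walks. \emph{S\'em. Lothar. Combin.} 81 (2020).
\bibitem{BM} M.~Bousquet-M\'elou and M.~Mishna. Walks with small steps in the quarter plane. \emph{Contemp. Math.} 520 (2010), 1--39.
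\bibitem{Bu} M.~Buchacher. Separating variables in bivariate polynomial ideals: the local case. arXiv:2404.10377.
\bibitem{BKP} M.~Buchacher, M.~Kauers and G.~Pogudin. Separating variables in bivariate polynomial ideals. \emph{Proc. ISSAC 2020}.
\bibitem{DW} D.~Denisov and V.~Wachtel. Random walks in cones. \emph{Ann. Probab.} 43 (2015), 992--1044.
\bibitem{DR} V.~Dragovi\'c and M.~Radnovi\'c. The weighted walks in quadrant with finite groups: an algebro-geometric approach. arXiv:2609.04657.
\bibitem{DER} T.~Dreyfus, A.~Elvey Price and K.~Raschel. Enumeration of weighted quadrant walks: criteria for algebraicity and D-finiteness. Preprint, 2024.
\bibitem{EHR} A.~Elvey Price, E.~Humbert and K.~Raschel. On the finiteness of the group associated with weighted walks in multidimensional orthants. arXiv:2512.24027.
\bibitem{Fr} M.~Fried. Poncelet correspondences: finite correspondences; Ritt's theorem; and the Griffiths--Harris configuration for quadrics. \emph{J. Algebra} 54 (1978).
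\bibitem{KY} M.~Kauers and R.~Yatchak. Walks in the quarter plane with multiple steps. \emph{Proc. FPSAC 2015}, DMTCS, 25--36.
\bibitem{Me} J.-F.~Mestre. Correspondances compatibles avec une relation binaire, rel\`evement d'extensions de groupe de Galois $L_3(2)$ et probl\`eme de Noether pour $L_3(2)$. arXiv:math/0402187.
\end{thebibliography}
\end{document}
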